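\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\cO}{{\cal O}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\gA}{\mathfrak A}
\newcommand{\Ad}{\textnormal{Ad}\,}
\def\a{\alpha}
\def\b{\beta}
\def\e{\varepsilon}
\def\f{\varphi}
\def\r{\rho}
\def\s{\sigma}
\def\t{\tau}
\def\x{\xi}
\def\D{\Delta}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\title{\huge Charge Transporters and the\\ Quantum Index Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Longo's quantum index theorem compares the statistical dimension of a
superselection sector with the geometric mean of the holomorphic
dimensions of the sector and of its conjugate in a KMS state. We give a
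short proof, valid at once on Minkowski spacetime and on the line. The
unitaries that carry the charge to infinity are equicontinuous under the
time evolution, hence their adjoint actions converge on the whole von
Neumann algebra of the KMS state. This one fact shows that the sector
extends normally and that its dimension is unchanged. No use is made of the
field algebra, of the Araki--Haag--Kastler--Takesaki theorem, of conformal
symmetry or of amenability.
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction.}

Let $\r$ be an irreducible, translation covariant, localized endomorphism
of the quasi-local algebra $\gA$, with finite dimension $d(\r)$. Let $u$
be its cocycle for the time evolution and $u^\bullet$ the conjugate
cocycle. Given a translation invariant extremal KMS state $\f$ at inverse
temperature $\b$, put
\[
d_\f(u)=\underset{t\to i\b}{\textnormal{anal.cont.\,}}\f(u_t),\qquad
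d_{geo}(\r)=\sqrt{d_\f(u)\,d_\f(u^\bullet)}\ .
\]
The index theorem of Longo \cite[Th.~2.2]{L3} states that the analytic
continuation exists, that $d(\r)\le d_{geo}(\r)$, and that
$d(\r)=d_{geo}(\r)$ if the GNS representation $\pi_\f$ satisfies Haag
duality. We prove all three assertions under the same hypotheses
(Theorem \ref{main}).

\smallskip
{\it The original proof.}
The difficulty is that $\r$ is given only on a C$^*$-algebra, while modular
theory operates on $\cM=\pi_\f(\gA)''$. One has to show that $\r$ extends
to $\cM$, and that its dimension does not drop although new intertwiners
may appear. In \cite{L3} these two points are settled as follows.
\[
\text{{\footnotesize\begin{tabular}{|l|l|l|}
\hline
&{\it Minkowski spacetime}&{\it The line}\\
\hline
$\r$ extends to $\cM$ & field algebra and gauge group \cite{DR},
 & half-sided modular inclusions \cite{W},\\
 & extension of KMS states \cite{AHKT} & conformal thermal completion\\
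\hline
same dimension & amenability of braided & automatic M\"obius\\
 & C$^*$ tensor categories \cite{LR} & covariance \cite{GL}\\
\hline
\end{tabular}}}
\]

{\it The present proof.}
Let $w_n$ be the value of the translation cocycle at $n$ times a spacelike
vector. For local $a$ one has $\r(a)=w_naw_n^*$ when $n$ is large. By the
cocycle identity, the time evolution changes $w_n$ only by one factor at
each end of the path of the charge. The conjugate equations control these
two factors uniformly in $n$, and a Gaussian smoothing then gives
\begin{equation}\label{idea}
\r(y)=\lim_{n\to\infty}w_nyw_n^*\qquad\text{for all }y\in\cM\ .
\end{equation}
Formula (\ref{idea}) replaces the four entries of the table. It defines the
extension, and applied to $\bar\r$ it shows that the dimension is
unchanged. The index theorem is then the Schwarz inequality
$d(\r)^2=\psi(1)^2\le\psi(A)\psi(A^{-1})$ for a positive functional $\psi$
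and a positive $A\in\r(\cM)'\cap\cM$.

\smallskip
{\it Relation to earlier work.}
Moving a charge to infinity is a basic device of Doplicher, Haag and
Roberts \cite{DHR}, and the link between unitary braidings and standard
solutions of the conjugate equations is in \cite{LR}. The smoothing in
Lemma \ref{smooth} is familiar from the theory of the Ocneanu ultrapower
\cite{AH,MT}. Proposition \ref{factor} is known in substance: see
\cite{L1,L2}, \cite[Sect.~1]{L3} and the bimodule treatments in \cite{L4}
and \cite[Sect.~III.D]{LP}. These computations start from an endomorphism
or bimodule that is already normal. We include a direct proof, which needs
neither minimal expectations nor two-variable cocycles. Our contribution is
formula (\ref{idea}) and its use in Section \ref{QFT}. For the sectors, the
proof assumes only the conjugate equations and Frobenius reciprocity; the
analytic tools are those of basic modular theory.

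\section{Two facts from modular theory.}\label{modular}

\subsection{Notation.}
Endomorphisms are unital and preserve the adjoint. For endomorphisms of a
C$^*$-algebra $\gA$ we write
$(\r,\s)=\{T\in\gA: T\r(a)=\s(a)T\ \forall a\in\gA\}$. We say that $\bar\r$
is {\it conjugate} to $\r$ if there are $R\in(\iota,\bar\r\r)$,
$\bar R\in(\iota,\r\bar\r)$ and $d>0$ with
\begin{equation}\label{conj}
R^*\bar\r(\bar R)=1=\bar R^*\r(R),\qquad R^*R=\bar R^*\bar R=d\ .
\end{equation}
Since $\bar R^*\r\bar\r(y)=y\bar R^*$, it follows that
\begin{equation}\label{basis}
y=\bar R^*\r\big(\bar\r(y)R\big),\qquad y\in\gA\ .
\end{equation}
Suppose that $\r$ is irreducible, $(\r,\r)=\mathbb C$. Then $d$ is the
dimension $d(\r)$ and, by Frobenius reciprocity, $\bar\r$ is irreducible and
$(\iota,\r\bar\r)=\mathbb C\bar R$ \cite{LR}.

If $\a$ is a one-parameter automorphism group, a {\it covariance cocycle}
for $\r$ is a family of unitaries $u_t\in(\a_t\r\a_{-t},\r)$ with
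$u_{t+t'}=u_t\a_t(u_{t'})$. It is {\it holomorphic} in the state $\f$ if
$t\mapsto\f(u_t)$ extends to a bounded continuous function on
$0\le\textnormal{Im}\,z\le\b$, analytic in the interior. The value at $i\b$
is the {\it holomorphic dimension} $d_\f(u)$.

In the rest of this section $\cM$ is a von Neumann algebra with a cyclic
and separating unit vector $\x$, and $\f=(\cdot\,\x,\x)$. We denote by
$\D$, $J$, $\s^\f$ the modular operator, conjugation and group. We use two
textbook facts about a faithful normal positive functional $\psi$ on $\cM$
\cite[Sects.~VIII.3 and IX.4]{T}.

\smallskip
$(a)$ The relative modular operator $D=\D_{\psi,\f}$ is positive,
selfadjoint and non-singular. The space $\cM\x$ is a core for $D^{1/2}$,
and $\|D^{1/2}y\x\|^2=\psi(yy^*)$. Moreover $D^{it}$ implements $\s^\psi_t$
on $\cM$, and $D^{it}\D^{-it}\in\cM$.

$(b)$ If a von Neumann subalgebra is the range of a $\psi$-preserving
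normal conditional expectation, then $\s^\psi$ restricts on it to the
modular group of the restriction of $\psi$.

\subsection{The holomorphic dimension on a factor.}
Put $V_t=\D^{-it/\b}$ and $\a_t=\Ad V_t$.

\begin{Prop}\label{factor}
Let $\cM$ be a factor and $\r,\bar\r$ conjugate normal endomorphisms of
$\cM$. Let $u$, $\bar u$ be strongly continuous covariance cocycles for
$\r$, $\bar\r$ such that
\begin{equation}\label{pair}
\bar u_t\a_t(R)=\bar\r(u_t^*)R\ .
\end{equation}
Then $u$ and $\bar u$ are holomorphic, and there is a positive invertible
$A$ in $\cN\equiv\r(\cM)'\cap\cM$ with
\[
d_\f(u)=\f(R^*\bar\r(A)R),\qquad d_\f(\bar u)=\f(\bar R^*A^{-1}\bar R)\ .
\]
\end{Prop}

\begin{proof}
Set $\Phi(y)=R^*\bar\r(y)R$ and $\psi=\f\cdot\Phi$. By (\ref{basis}) the
normal positive functional $\psi$ is faithful. The map
$d^{-1}\r\cdot\Phi$ is a $\psi$-preserving normal expectation onto
$\r(\cM)$ and $\psi\cdot\r=d\f$. Hence $(b)$ gives
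\begin{equation}\label{tak}
\s^\psi_t\cdot\r=\r\cdot\s^\f_t\ .
\end{equation}
The algebra $\cN$ is finite-dimensional. Indeed, if $p\in\cN$ is a non-zero
projection, then $\Phi(p)$ is central, hence equal to $\psi(p)$, and
(\ref{basis}) gives $1=\|p\|^2\le d\,\|\Phi(p)\|=d\,\psi(p)$.

Define an anti-linear operator on $\cM\x$ by
\[
Sy\x=\bar\r(y^*)R\x\ .
\]
By (\ref{conj}), $S\r(y^*)\bar R\x=y\x$. Thus $S$ has dense range and
$S\bar R\x=\x$. As $\|Sy\x\|^2=\psi(yy^*)$, fact $(a)$ shows that
$S=WD^{1/2}$ on $\cM\x$, where $D=\D_{\psi,\f}$ and $W$ is anti-unitary.

Consider the unitary groups $U_t=u_tV_t=e^{itH}$ and
$\bar U_t=\bar u_tV_t=e^{it\bar H}$. By (\ref{pair}),
\[
SU_ty\x=\bar\r(\a_t(y^*))\,\bar\r(u_t^*)R\x
=\bar u_t\a_t\big(\bar\r(y^*)R\big)\x=\bar U_tSy\x\ .
\]
So $U_t$ preserves the core $\cM\x$ and the form $\|D^{1/2}\cdot\|^2$ on
it. Therefore $U_t$ commutes with $D$, and then $WU_t=\bar U_tW$. Since $W$
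is anti-linear, $\bar H=-WHW^{-1}$.

The one-parameter unitary group $U_tD^{it/\b}=u_t\D^{-it/\b}D^{it/\b}$ lies
in $\cM$ by $(a)$. It commutes with $\r(\cM)$, by (\ref{tak}) and because
$U_t\r(y)U_t^*=\r(\a_t(y))$. Hence it equals $A^{-it/\b}$ for a positive
invertible $A\in\cN$ commuting with $D$, that is, $e^{-\b H}=AD$. Using
$W^{-1}\x=D^{1/2}\bar R\x$, we see that $\x$ lies in the domains of
$e^{-\b H/2}$ and $e^{-\b\bar H/2}$, with
\[
e^{-\b H/2}\x=D^{1/2}A^{1/2}\x,\qquad
e^{-\b\bar H/2}\x=W(AD)^{-1/2}D^{1/2}\bar R\x=WA^{-1/2}\bar R\x\ .
\]
By the spectral theorem $\f(u_t)=(e^{itH}\x,\x)$ extends to the strip as
required, with $d_\f(u)=\|e^{-\b H/2}\x\|^2=\psi(A)$. In the same way
$d_\f(\bar u)=\|A^{-1/2}\bar R\x\|^2$.
\end{proof}

\subsection{Equicontinuous sequences.}

\begin{Lemma}\label{smooth}
Let $v_n\in\cM$ be contractions such that
$\delta(t)\equiv\sup_n\|(\s^\f_t(v_n)-v_n)\x\|$ tends to $0$ as $t\to0$.
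For every $\e>0$ there is $C>0$ such that
\[
\|yv_n\x\|\le\e\|y\|+C\|y\x\|\qquad\text{for all $y\in\cM$ and all $n$.}
\]
\end{Lemma}

\begin{proof}
Let $g(t)=(k/\pi)^{1/2}e^{-kt^2}$, with $k$ so large that
$\int g\,\delta\le\e$. Put $a_n=\int g(t)\s^\f_t(v_n)\,{\rm d}t$, so that
$\|(v_n-a_n)\x\|\le\e$. The element
\[
b_n=\s^\f_{-i/2}(a_n^*)=\int g(t+\tfrac i2)\,\s^\f_t(v_n^*)\,{\rm d}t
\]
has norm at most $C\equiv e^{k/4}$, and
$a_n\x=J\D^{1/2}a_n^*\x=Jb_nJ\x$. As $Jb_nJ$ commutes with $y$, we get
$\|ya_n\x\|\le C\|y\x\|$.
\end{proof}

\section{The index theorem in Quantum Field Theory.}\label{QFT}

The spacetime is either Minkowski space of dimension at least $2$, or the
line. On the line a double cone is a bounded open interval, and $\cO'$ is
the complement of its closure. Let $\cO\to\gA(\cO)$ be a net of unital
C$^*$-algebras on the double cones, with quasi-local algebra $\gA$ and a
covariant action $\t$ of the translations. We fix a vector $e\ne0$ and put
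$\a_t=\t_{te}$. The assumptions are the following.

\smallskip
{\it Duality within $\gA$}: $\gA(\cO')'\cap\gA=\gA(\cO)$, where $\gA(\cO')$
is generated by the algebras of the double cones contained in $\cO'$.

\smallskip
{\it The state}: $\f$ is translation invariant and KMS for $\a$ at inverse
temperature $\b>0$, and $\pi_\f$ is faithful. We identify $\gA$ with
$\pi_\f(\gA)$ and put $\cM=\gA''$. The GNS vector $\x$ is then separating
for $\cM$, one has $\a_t=\s^\f_{-t/\b}$, and $\f$ is extremal KMS iff $\cM$
is a factor \cite[Sect.~5.3]{BR}. {\it Haag duality} for $\pi_\f$ means
that $\gA(\cO')'\cap\cM=\gA(\cO)$; it is assumed only where stated.

\smallskip
{\it The charge}: $\r$ is an irreducible endomorphism of $\gA$ with a
conjugate $\bar\r$. Both are localized in a double cone $\cO$, that is, they
act identically on $\gA(\cO')$. With $\r_x=\t_x\r\t_{-x}$, there are
unitaries
\[
u(x)\in(\r_x,\r),\qquad u(x+y)=u(x)\t_x(u(y))\ ,
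\]
and $u_t\equiv u(te)$ is strongly continuous.

\smallskip
These assumptions hold in \cite[Sect.~2]{L3}. There the net satisfies Haag
duality in its defining representation, which implies duality within $\gA$.
Borchers' property B makes $\gA$ simple, so $\pi_\f$ is faithful. A
covariant sector with finite statistics has a conjugate, and $d(\r)$ is its
statistical dimension \cite{DHR,L1}. Finally, a KMS state is normal on
properly infinite local von Neumann algebras \cite{TW}, so continuity of
$u$ in the defining representation passes to $\pi_\f$. Continuity is always
understood for covariance cocycles: a discontinuous phase would destroy the
holomorphic property.

The conjugate cocycle is defined by
\[
u^\bullet(x)=\bar\r\big(\t_x(\bar R^*)u(x)^*\big)R\ .
\]
Any other covariance cocycle for $\a$ has the form $e^{i\mu t}u_t$, with
conjugate $e^{-i\mu t}u^\bullet_t$. This change affects neither the
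holomorphic property nor $d_{geo}(\r)$, so it is enough to consider $u$.

\begin{Thm}\label{main}
Let $\f$ be extremal KMS. Then $u$ and $u^\bullet$ are holomorphic in $\f$
and
\[
d(\r)\le d_{geo}(\r)=\sqrt{d_\f(u)\,d_\f(u^\bullet)}\ .
\]
If $\r(\gA)'\cap\cM=\mathbb C$, in particular if $\pi_\f$ satisfies Haag
duality, then $d(\r)=d_{geo}(\r)$.
\end{Thm}

We begin with some standard remarks. By duality, an endomorphism localized
in a double cone $\tilde\cO$ maps $\gA(\tilde\cO)$ into itself, and an
intertwiner between two such endomorphisms lies in $\gA(\tilde\cO)$. Also,
\begin{equation}\label{inner}
\r(a)=u(x)au(x)^*\qquad\text{if }a\in\gA(\tilde\cO),\quad
\cO+x\subset\tilde\cO' ,
\end{equation}
because $\r_x(a)=a$. Thus $\r$ is strongly continuous on each local algebra.

\begin{Lemma}\label{bar}
$\bar u\equiv u^\bullet$ is a translation cocycle for $\bar\r$ with the same
properties as $u$, and
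\begin{equation}\label{pairx}
\bar u(x)\t_x(R)=\bar\r(u(x)^*)R\ .
\end{equation}
\end{Lemma}

\begin{proof}
For $a\in\gA$ we have
$\bar u(x)a=\bar\r\big(\t_x(\bar R^*)\r_x(a)u(x)^*\big)R$. Replacing $a$ by
$\bar\r_x(a)$ gives $\bar u(x)\in(\bar\r_x,\bar\r)$, and taking $a=\t_x(R)$
gives (\ref{pairx}). As $\bar\r$ is irreducible, $\bar u(x)$ is a multiple
of a unitary, and it is unitary by (\ref{pairx}). The unitaries
$\bar u(x)\t_x(\bar u(y))$ and $\bar u(x+y)$ both lie in
$(\bar\r_{x+y},\bar\r)$, so they are proportional. By (\ref{pairx}), both
give $\bar\r(u(x+y)^*)R$ when multiplied on the right by $\t_{x+y}(R)$, so
they are equal. Now (\ref{inner}) applies to $\bar\r$, and the continuity
of $\bar u_t$ follows from its definition.
\end{proof}

\subsection{Normality of the charge.}
Enlarging $\cO$, we assume that its base is a ball of radius $r$ centred at
the origin in the time-zero hyperplane. Let $s$ be a unit vector in this
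hyperplane. On the line, take $\cO=(-r,r)$ and $s=1$. The {\it charge
transporters} are
\[
w_n=u(ns),\qquad \bar w_n=\bar u(ns),\qquad n\in\mathbb Z\ .
\]
In the next proposition $\f$ need not be extremal.

\begin{Prop}\label{normal}
For every $y\in\cM$ the sequence $w_nyw_n^*$ converges strongly as
$n\to+\infty$. The limit defines a normal endomorphism of $\cM$ that
extends $\r$.
\end{Prop}

\begin{proof}
Choose a double cone $\tilde\cO$ containing $\cO+te$ for all $|t|\le1$, so
that $u_t\in\gA(\tilde\cO)$ for these $t$. We consider only $n$ so large
that $\cO-ns\subset\tilde\cO'$. If $b\in\gA(\tilde\cO)$, then also
$\bar\r(b)R\in\gA(\tilde\cO)$. By (\ref{basis}) and (\ref{inner}),
$bw_{-n}=\bar R^*w_{-n}\bar\r(b)R$, whence
\begin{equation}\label{pp}
\|bw_{-n}\x\|\le\sqrt d\,\|\bar\r(b)R\x\|,\qquad b\in\gA(\tilde\cO)\ .
\end{equation}
Expanding $u(te+ns)$ in the two possible orders gives
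$u_t\a_t(w_n)=w_n\t_{ns}(u_t)$. Therefore
\[
\a_t(w_n^*)-w_n^*=\t_{ns}(u_t^*)\,w_n^*\,(u_t-1)+\t_{ns}(u_t^*-1)\,w_n^*\ .
\]
The cocycle identity also gives $\t_{-ns}(w_n^*)=w_{-n}$. As $\f$ is
translation invariant, the last term applied to $\x$ has norm
$\|(u_t^*-1)w_{-n}\x\|$. So, by (\ref{pp}), for $|t|\le1$,
\begin{equation}\label{equi}
\|(\a_t(w_n^*)-w_n^*)\x\|\le\|(u_t-1)\x\|
+\sqrt d\,\|(\bar\r(u_t^*)-1)R\x\|\ .
\end{equation}
The right hand side does not depend on $n$, and it tends to $0$ with $t$
because $\bar\r$ is strongly continuous on $\gA(\tilde\cO)$. By Lemma
\ref{smooth}, for each $\e>0$ there is $C$ such that
\begin{equation}\label{unif}
\|w_nyw_n^*\x\|\le\e\|y\|+C\|y\x\|,\qquad y\in\cM\ .
\end{equation}

Let $\|y\|\le1$. By Kaplansky's density theorem there is a local $a$ with
$\|a\|\le1$ and $C\|(y-a)\x\|\le\e$. By (\ref{inner}) and (\ref{unif}),
$\|w_nyw_n^*\x-\r(a)\x\|\le3\e$ for large $n$. Hence $w_nyw_n^*\x$ is a
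Cauchy sequence. Since $\cM'\x$ is dense, the bounded sequence $w_nyw_n^*$
converges strongly. The limit $\r(y)$ defines an endomorphism of $\cM$,
which extends the given one by (\ref{inner}). It inherits the bound
(\ref{unif}), so $y_i\searrow0$ implies $\r(y_i)\x\to0$. As $\x$ is
separating, $\r$ is normal.
\end{proof}

By Lemma \ref{bar} the proposition applies to $\bar\r$ and $\bar w_n$ as
well. We keep the symbols $\r$, $\bar\r$ for the extensions. The
intertwining relations of $R$, $\bar R$, $u_t$, $\bar u_t$ then hold on
$\cM$, by normality.

\subsection{The dimension in the thermal state.}

\begin{Lemma}\label{standard}
$R^*\bar\r(T)R=\bar R^*T\bar R$ for every $T\in\r(\cM)'\cap\cM$.
\end{Lemma}

\begin{proof}
Fix $n>2r$. We first recall why $\r$ and $\bar\r_{ns}$ commute. For
$m\ge0$, the unitary $w_{-m}$ belongs to the algebra of the double cone
whose base has centre $-ms/2$ and radius $r+m/2$. This double cone lies in
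$(\cO+ns)'$, so $\bar\r_{ns}(w_{-m})=w_{-m}$. For local $a$ and large $m$,
(\ref{inner}) then gives
$\bar\r_{ns}\r(a)=w_{-m}\bar\r_{ns}(a)w_{-m}^*=\r\bar\r_{ns}(a)$.

Consequently the statistics operator $\r(\bar w_n)\bar w_n^*$ is a unitary
in $(\bar\r\r,\r\bar\r)$, the intertwiner spaces being those of $\gA$. Thus
$\r(\bar w_n)\bar w_n^*R$ lies in $(\iota,\r\bar\r)=\mathbb C\bar R$, and it
equals $\bar R$ up to a phase. Since $T$ commutes with $\r(\bar w_n)$,
\[
\bar R^*T\bar R=R^*\bar w_nT\bar w_n^*R\ .
\]
Now let $n\to\infty$ and apply Proposition \ref{normal} to $\bar\r$.
\end{proof}

\noindent{\it Proof of Theorem} \ref{main}.
By Lemma \ref{bar} and Proposition \ref{normal}, Proposition \ref{factor}
applies to the factor $\cM$. So $u$ and $u^\bullet$ are holomorphic. With
$\psi=\f(R^*\bar\r(\cdot)R)$, Lemma \ref{standard} for $T=A^{-1}$ turns the
two formulae of Proposition \ref{factor} into
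\begin{equation}\label{two}
d_\f(u)=\psi(A),\qquad d_\f(u^\bullet)=\psi(A^{-1})\ .
\end{equation}
By the Schwarz inequality,
\[
d(\r)^2=\psi(1)^2=\psi(A^{1/2}A^{-1/2})^2\le\psi(A)\psi(A^{-1})
=d_{geo}(\r)^2\ ,
\]
with equality if and only if $A$ is a scalar. This is the case when
$\r(\gA)'\cap\cM=\mathbb C$.

Finally, assume Haag duality for $\pi_\f$ and let $T\in\r(\gA)'\cap\cM$.
Then $T$ commutes with $\r(\gA(\cO'))=\gA(\cO')$, so $T\in\gA(\cO)$, and
therefore $T\in(\r,\r)=\mathbb C$. \qed

\medskip
\noindent{\it Remark.} For $\cM$ a factor, the identity in Lemma
\ref{standard} characterizes the standard solutions of the conjugate
equations in $\textnormal{End}(\cM)$ \cite[Sect.~3]{LR}. Hence the
extension of $\r$ has dimension $d(\r)$, whether or not it is irreducible.

\section{Consequences. The line and the horizon.}

\subsection{Chemical potential and free energy.}
As in \cite[Sect.~2.1]{L3}, the incremental free energy of the charge $\r$
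is $F(\f|\f_\r)=-\b^{-1}\log d_\f(u_\r)$, where $u_\r$ is its cocycle and
$u_{\bar\r}=u_\r^\bullet$. For two charges we take the difference
$F(\f_\r|\f_\s)=F(\f|\f_\s)-F(\f|\f_\r)$.

\begin{Cor}\label{free}
Let $\f$ be extremal KMS with Haag duality, and let $\r$, $\s$ be charges
as in Section \ref{QFT}. There is a real number $\mu_\r(\f)$ such that
\[
\log d_\f(u_\r)=\log d(\r)+\b\mu_\r(\f),\qquad
\log d_\f(u_{\bar\r})=\log d(\r)-\b\mu_\r(\f)\ ,
\]
and
\[
\log d(\r)-\log d(\s)=
\frac\b2\big(F(\f_\r|\f_\s)+F(\f_{\bar\r}|\f_{\bar\s})\big)\ .
\]
\end{Cor}

\begin{proof}
Write the scalar $A$ in (\ref{two}) as $e^{\b\mu_\r(\f)}$. This gives the
first two formulae. Adding them, and subtracting the corresponding sum for
$\s$, gives the third.
\end{proof}

In \cite[Sect.~5]{L3} the observables on a bifurcate Killing horizon form a
net $\cC$ on $(0,\infty)$ with Haag duality, on which the Killing flow acts
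by dilations. In a logarithmic coordinate this is a net on the line, and
the Hartle--Hawking state is KMS for the translations at $\b=2\pi/\kappa$,
where $\kappa$ is the surface gravity. For charges of $\cC$, the last
formula of Corollary \ref{free} is the black hole index formula
\cite[Th.~5.4]{L3}, with coefficient $\pi/\kappa$. The construction of
$\cC$ from the net on the spacetime is a separate matter, which we do not
revisit.

\subsection{The hypotheses in the low dimensional case.}
Section \ref{QFT} already includes the line, where $\a=\t$ and every KMS
state is translation invariant. We add two comments on the form of the
hypotheses in \cite[Sect.~3]{L3}.

\smallskip
{\it Essential duality.} Let $\cA(E)=\gA(E)''$ for a half-line $E$. In
\cite{L3} it is assumed that $\cA(0,\infty)'\cap\cM=\cA(-\infty,0)$, in
place of duality within $\gA$. This case reduces to ours. Put
$\gA^+(I)=\gA(I')'\cap\gA$. Then $\gA^+(a,b)$ is contained in
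$\cA(-\infty,b)$ and commutes with $\cA(-\infty,a)$. So $\gA^+$ is a local
net with the same quasi-local algebra, and locality implies that it
satisfies duality within $\gA$. If $\r$ is localized in $(a,b)$, then
$w_{-m}\in\gA^+(a-m,b)$ and $w_m\in\gA^+(a,b+m)$. Since
$\r=\lim_m\Ad w_{\pm m}$ pointwise in norm on $\gA$, it follows that $\r$
is localized in $(a,b)$ for $\gA^+$ too. The same holds for $\bar\r$, with
the transporters of Lemma \ref{bar}. Thus Proposition \ref{normal} and
Theorem \ref{main} hold under essential duality.

In this case we obtain the equality $d(\r)=d_{geo}(\r)$ of
\cite[Cor.~3.10]{L3} when $\r$ is irreducible in the GNS representation,
$\r(\gA)'\cap\cM=\mathbb C$. If $\r$ is only known to be irreducible in
$\gA$, we claim the equality under Haag duality and not under essential
duality alone. Indeed \cite[Cor.~3.6]{L3}, which derives the former duality
from the latter, is incorrect; see the warning in \cite[Sect.~3]{CLTW}.

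\smallskip
{\it Finite index.} In the proof of Proposition \ref{normal} the conjugate
serves only to bound $\|bw_{-n}\x\|$. Suppose instead that the local
algebras are von Neumann algebras, with duality within $\gA$, and that there
is a normal expectation $E:\gA(\tilde\cO)\to\r(\gA(\tilde\cO))$ with
$y\le\lambda E(y)$ for all $y\ge0$. Then (\ref{inner}) gives
\[
\|bw_{-n}\x\|^2\le\lambda\,\f\big(\r^{-1}E(b^*b)\big)\ ,
\]
which can replace (\ref{pp}). For such nets, therefore, every covariant
localized endomorphism with finite index is normal in every translation
invariant KMS state. This is the conclusion of \cite[Th.~3.7]{L3} on
normality, with no duality condition on the state.

\end{document}
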